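\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oA}{\overline{A}}
\newcommand{\wA}{\widehat{\A}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Higher homotopy groups and the augmentation filtration]
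{The augmentation filtration on higher homotopy groups of hypersolvable arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi_p$ be the first non-vanishing higher homotopy group of the
complement of a hypersolvable arrangement. Papadima and Suciu computed its
$\pi_1$-coinvariants from the intersection lattice. We treat all the graded
pieces $\gr^k\pi_p$ of the filtration by powers of the augmentation ideal.
We give a combinatorial presentation for them, valid up to a finite kernel
of explicitly bounded exponent. In particular, all their ranks are
combinatorial.

The kernel cannot be removed: the lattice determines the group $\gr^k\pi_p$
if and only if $k\le 1$. The counterexamples come from a doubling
construction, which places the group ring of an arbitrary line arrangement
in $\pi_2$ of a hypersolvable arrangement. We also show that every finite
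abelian group is the torsion subgroup of some $\gr^1\pi_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\A$ be a central complex hyperplane arrangement, with intersection
lattice $L(\A)$, complement $X=X(\A)$, and fundamental group $\pi$. The
higher homotopy groups of $X$ are modules over $\Z\pi$, and they are seldom
finitely generated as abelian groups. One approaches such a module $M$
through its layers
\[
\gr^kM=I^kM/I^{k+1}M,\qquad k\ge 0,
\]
where $I\subset\Z\pi$ is the augmentation ideal.

Hattori \cite{Ha} computed the first non-vanishing higher homotopy group for
generic arrangements. Papadima and Suciu \cite[Theorem 1.4]{PS} extended his
work to the hypersolvable class of Jambu and Papadima \cite{JP1}. They proved
that a hypersolvable arrangement is aspherical exactly when it is
supersolvable. Otherwise its first non-zero higher homotopy group,
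$\pi_p=\pi_p(X)$, lies in a combinatorially determined degree, and
$\gr^0\pi_p$ is free abelian, of combinatorially determined rank.

Two later results concern the deeper layers. Dimca and Papadima
\cite[Theorem 23]{DP} showed that all the groups $\gr^k\pi_p$ are
combinatorial and torsion-free when $p=\rank\A-1$. Without that hypothesis,
M\u{a}cinic, Matei and Papadima \cite{MMP} showed that $\gr^1\pi_p$ is
combinatorial. They asked whether it is torsion-free, at least when $\A$ is
\emph{$2$-generic}, that is, has no three dependent hyperplanes.

The natural common extension of these theorems would say that $L(\A)$
determines $\gr^k\pi_p$, for every hypersolvable $\A$ and every $k$. We prove
this statement up to controlled torsion. We then disprove it over $\Z$, for
each $k\ge 2$.

\subsection{Results}
Let $A$ be the integral Orlik--Solomon algebra of $\A$, with generators
$e_H$. Let $\oA$ be its quadratic closure, and put $J=\ker(\oA\to A)$. Let $U$
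be the graded ring with generators $x_H$, $H\in\A$, in degree $1$, and
relations
\begin{equation}\label{eq:hol}
\Big[x_H,\sum_{H'\supset F}x_{H'}\Big]=0,\qquad
F\in L(\A)\text{ of codimension }2,\quad H\supset F.
\end{equation}
Writing $\vee$ for the $\Z$-dual, define a graded $U$-module by
\begin{equation}\label{eq:Pi}
\Pi=\coker\big(U\otimes (J^{p+2})^\vee\longrightarrow
U\otimes (J^{p+1})^\vee\big),
\end{equation}
where $u\otimes\phi\mapsto\sum_H ux_H\otimes\phi(e_H\,\cdot\,)$, and the
generators $(J^{p+1})^\vee$ have degree $0$. This module depends only on
$L(\A)$.

Every arrangement is defined over a finitely generated field $\K\subset\C$.
Let $w_r(\K)$ be the largest integer $m$ for which $\Gal(\K(\mu_m)/\K)$ has
exponent dividing $r$. It is finite, since the algebraic numbers in $\K$ form
a number field. Thus $w_1(\K)$ is the number of roots of unity in $\K$.

\begin{theorem}\label{thm:A}
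Let $\A$ be hypersolvable, not supersolvable, and defined over $\K$. There
is an epimorphism of graded $U$-modules $\Pi\to\gr\pi_p(X)$, with the
following properties.
\begin{enumerate}
\item Its kernel in degree $k$ is a finite group, annihilated by
$w_1(\K)\cdots w_{k-1}(\K)$. For $k\le 1$, the kernel is zero.
\item For all $k\ge 0$, the rank of $\gr^k\pi_p(X)$ is combinatorially
determined. It equals
$\dim_\Q\Tor^{\oA\otimes\Q}_{k+1}(A\otimes\Q,\Q)_{p+k+1}$.
\item If $\K=\Q$, then
$\gr^k\pi_p(X)\otimes\Z[1/k!]\cong\Pi^k\otimes\Z[1/k!]$.
\end{enumerate}
\end{theorem}

The cases $k=0$ and $k=1$ are the formulas of \cite{PS} and \cite{MMP}. To
see what the torsion can be, we show that $\pi_2$ of a hypersolvable
arrangement reflects the fundamental group of an arbitrary line arrangement.

\begin{theorem}\label{thm:B}
Let $\LL$ be any essential central arrangement in $\C^3$, and let
$G=\pi_1(X(\LL))$. There is a hypersolvable arrangement $\A$ in $\C^4$, with
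$p=2$, such that:
\begin{enumerate}
\item $L(\A)$ depends only on $L(\LL)$, and $\A$ is defined over any field
over which $\LL$ is;
\item $\Tors\gr^k\pi_2(X(\A))\cong\Tors\gr^{k+2}\Z G$, for all $k\ge 0$.
\end{enumerate}
\end{theorem}

\subsection{Applications}
Artal Bartolo, Guerville-Ball\'e and Viu-Sos \cite{AGV} found, with the aid
of a computer, two lattice-isomorphic line arrangements whose groups have
different lower central series quotients. Applying Theorem~\ref{thm:B} to
their pair gives the following result.

\begin{theorem}\label{thm:C}
For every $k\ge 2$, there are hypersolvable arrangements $\A^+$ and $\A^-$ in
$\C^4$, defined over $\Q$, with $p=2$ and $L(\A^+)\cong L(\A^-)$, such that
the abelian groups $\gr^k\pi_2(X(\A^+))$ and $\gr^k\pi_2(X(\A^-))$ are not
isomorphic. For $k=2$, one can take $102$ hyperplanes, and the two torsion
subgroups are $\Z/2$ and $0$.
\end{theorem}

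So, within the hypersolvable class, the lattice determines $\gr^k\pi_p$ if
and only if $k\le 1$. By \cite{DP}, rank $4$ is the smallest rank in which
this failure can occur. The examples also show that the bound $w_1(\Q)=2$ in
Theorem~\ref{thm:A} is attained for $k=2$. They all have $p=2$ and
non-abelian fundamental group. We do not decide the analogous question for a
fixed $p\ge 3$, or for $2$-generic arrangements.

Our last result answers the torsion questions of \cite[\S1.3]{MMP} in the
negative.

\begin{theorem}\label{thm:D}
\begin{enumerate}
\item Every finite abelian group is the torsion subgroup of
$\gr^1\pi_2(X(\A))$, for some hypersolvable arrangement $\A$ in $\C^4$ with
$p=2$.
\item There is a $2$-generic arrangement of $11$ hyperplanes in $\C^7$, with
$p=5$, such that $\gr^1\pi_5$ has an element of order $2$.
\end{enumerate}
\end{theorem}

The preprint \cite{Ma} asserts that $\gr^1\pi_p$ is always torsion-free. We
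discuss this conflict in Remark~\ref{rem:Ma}. The proofs of
Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:D} involve no machine
computation.

\section{Nilpotent quotients of homotopy groups}

\subsection{Hypersolvable arrangements}\label{sub:hyp}
A set of hyperplanes is \emph{collinear} if their equations span a space of
dimension $2$. An arrangement is hypersolvable if it is built from one
hyperplane by a series of solvable extensions, in the sense of \cite{JP1}.
The axioms for such an extension involve only collinear triples. They say
that no new hyperplane is collinear with two old ones, that any two new
hyperplanes are collinear with an old one, and that the old hyperplanes so
obtained from three new ones are equal or collinear.

Let $\A$ be hypersolvable and, without loss of generality, essential. We use
the following facts; see \cite{JP1,JP2} and \cite[Theorems 4.8 and 4.12]{PS}.
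\begin{enumerate}
\item[(H1)] $\A$ is a linear section of an essential supersolvable
arrangement $\wA$ with the same collinear triples. The rank of $\wA$ is the
length of a composition series for $\A$. The complement $Y=X(\wA)$ is
aspherical, the inclusion $X\subset Y$ is an isomorphism on $\pi_1$, and
$H^*(Y)\to H^*(X)$ is the projection $\oA\to A$. Thus $H^*(Y,X)=J$, a direct
summand of the free abelian group $\oA$.
\item[(H2)] If $\A$ is not supersolvable, then $p+1\ge3$ is the least degree
in which $J\neq 0$, and the universal cover of $X$ is $(p-1)$-connected.
\item[(H3)] The ring $\gr\Z\pi$ is $U$, with $x_H$ corresponding to a
meridian of $H$; see \cite[\S6]{DP}.
\end{enumerate}

\begin{lemma}\label{lem:def}
\begin{enumerate}
\item Embed the ambient space of $\A$ in $\C^{\A}$ by the defining forms.
Then $\wA$ is the restriction of the coordinate arrangement to the subspace
cut out by the three-term linear relations among these forms. In particular,
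if $\A$ is defined over $\K$, so is the pair $(Y,X)$.
\item Suppose $\A=\A_1\sqcup\A_2$, with $\A_1,\A_2$ hypersolvable, and every
collinear triple lies in $\A_1$ or in $\A_2$. Then $\A$ is hypersolvable, and
$\wA=\wA_1\times\wA_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V'$ be that subspace, and let $\widehat V\subset\C^{\A}$ be the
ambient space of $\wA$. The two arrangements have the same collinear triples,
and a triple satisfies only one relation up to scale. Hence
$\widehat V\subset V'$. On $V'$, each solvable extension raises the rank by at
most one, since two new forms are collinear with an old one. So
$\dim V'\le\dim\widehat V$.

(2) Concatenate the two composition series, and use (1).
\end{proof}

\subsection{Lowest homology}
Put $\Lambda=\Z\pi$ and $\Lambda_q=\Lambda/I^q$. Modules are left modules,
except for coefficients, which are right modules. For a complex $C$ of free
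$\Lambda$-modules, write $H_*(C;N)=H_*(N\otimes_\Lambda C)$. The next lemma is
standard; compare \cite[\S6]{DP}, \cite{MMP} and \cite{PS10}.

\begin{lemma}\label{lem:low}
Let $C$ be a bounded below complex of free $\Lambda$-modules, with
$H_j(C;\Z)=0$ for $j<d$. Put $T_q=H_d(C;\Lambda_q)$. Then
$H_j(C;\Lambda_q)=0$ for $j<d$, and $T_q/I^kT_q=T_k$ for $k\le q$. For $k<q$,
there is an exact sequence
\begin{equation}\label{eq:delta}
H_{d+1}(C;\Lambda_k)\xrightarrow{\ \delta\ }U_k\otimes T_1
\longrightarrow\gr^kT_q\longrightarrow 0.
\end{equation}
On the image of $U_{k-1}\otimes H_{d+1}(C;\Z)$, the map $\delta$ is given, up
to sign, by $u\otimes\xi\mapsto\sum_Hux_H\otimes(e_H\cap\xi)$.
\end{lemma}

\begin{proof}
A nilpotent module $N$ is an iterated extension of trivial ones, so
$H_j(C;N)=0$ for $j<d$. Hence $H_d(C;-)$ is right exact on nilpotent modules,
which gives $T_q/I^kT_q=T_k$. The sequence \eqref{eq:delta} comes from
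$0\to U_k\to\Lambda_{k+1}\to\Lambda_k\to0$. For $k=1$, the class of this
extension is $\pm\sum e_H\otimes x_H\in H^1(\pi;U_1)$, which gives the formula
for $\delta$. The formula for general $k$ follows by left multiplication.
\end{proof}

Apply the lemma to the chain complex $C$ of the pair of universal covers
$(\widetilde Y,\widetilde X)$, with $d=p+1$. By (H1), (H2) and the Hurewicz
theorem, the lowest homology of $C$ is $H_{p+1}(C)=\pi_p(X)$. Therefore
$T_q=\pi_p/I^q\pi_p$, and $H_*(C;\Z)=J^\vee$. The formula for $\delta$ yields
an epimorphism of graded $U$-modules
\begin{equation}\label{eq:epi}
\Pi\longrightarrow\gr\pi_p(X).
\end{equation}

\section{Galois weights and the linear presentation}

We now bound the kernel $\kappa^k$ of \eqref{eq:epi} in degree $k$. Clearly
$\kappa^0=0$, so let $k\ge1$. For $0\le s\le k-1$, let $F^s$ be the image of
$H_{p+2}(Y,X;I^s/I^k)$ in $H_{p+2}(Y,X;\Lambda_k)$. By Lemma~\ref{lem:low},
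\begin{equation}\label{eq:kappa}
\kappa^k=\delta F^0/\delta F^{k-1}.
\end{equation}
Moreover, $F^s/F^{s+1}$ is a subquotient of $U_s\otimes H_{p+2}(Y,X)$.

\subsection{The Galois action}
Fix a prime $\ell$ and a base point in $X(\K)$. Let
$\Gamma=\Gal(\overline\K/\K)$, and let $\chi\colon\Gamma\to\Z_\ell^\times$ be
the cyclotomic character. By Lemma~\ref{lem:def}, the closed embedding
$X\subset Y$ is defined over $\K$. The base point identifies the \'etale
fundamental group of $Y_\K$ with $\widehat\pi\rtimes\Gamma$.

Each module $N=(I^s/I^t)\otimes\Z_\ell$ is a quotient of two powers of the
augmentation ideal of $\Z_\ell[[\widehat\pi]]$. It is therefore a continuous
$\widehat\pi\rtimes\Gamma$-module, and its Pontryagin dual is a union of
finite locally constant sheaves on $Y_\K$. By Artin's comparison theorem,
$H_j(Y,X;N)$ is the Pontryagin dual of the \'etale cohomology of
$(Y_{\overline\K},X_{\overline\K})$ with these coefficients. So $\Gamma$ acts
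on $H_j(Y,X;N)$, compatibly with all long exact coefficient sequences.

The group $H^1(Y;\Z_\ell)$ is spanned by the Kummer classes of the defining
forms, so $\Gamma$ acts on it by $\chi^{-1}$. The rings $H^*(Y)$ and $U$ are
generated in degree one, $U_1=H_1(Y)$, and $H^*(Y,X)\subset H^*(Y)$. Hence
\begin{equation}\label{eq:wt}
\Gamma\text{ acts on }U_s\otimes H_j(Y,X)\otimes\Z_\ell
\text{ by the character }\chi^{s+j}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}
(1) For $0\le s\le k-2$, the group
$(\delta F^s/\delta F^{s+1})\otimes\Z_\ell$ is an equivariant subquotient both
of $U_s\otimes H_{p+2}(Y,X)\otimes\Z_\ell$ and of
$U_k\otimes H_{p+1}(Y,X)\otimes\Z_\ell$. By \eqref{eq:wt}, it is annihilated
by $\chi(\gamma)^{r}-1$ for all $\gamma\in\Gamma$, where $r=k-1-s$. These
elements generate the ideal $w_r(\K)\Z_\ell$. This holds for every $\ell$, so
\eqref{eq:kappa} shows that $w_1(\K)\cdots w_{k-1}(\K)$ annihilates
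$\kappa^k$. As $\kappa^k$ is finitely generated, it is finite.

(2) The algebra $\oA\otimes\Q$ is Koszul, with quadratic dual $U\otimes\Q$,
by \cite{SY}. We suppress $\otimes\Q$ from the notation. The dual of $\Pi^k$
is the kernel of the Koszul differential
$J^{p+1}\otimes U_k^\vee\to J^{p+2}\otimes U_{k-1}^\vee$. Since $J^p=0$, this
kernel is
$\Tor_k^{\oA}(J,\Q)_{p+k+1}=\Tor_{k+1}^{\oA}(A,\Q)_{p+k+1}$.

(3) A prime $\ell$ divides $w_r(\Q)$ only if $\ell-1$ divides $r$. For
$r\le k-1$, this forces $\ell\le k$. \qed

\subsection{Comparison with earlier work}
The module $\Pi\otimes\Q$ is the lowest strand of the homotopy module of
Denham and Suciu \cite{DS}. In characteristic zero, Suciu \cite{Su} has
obtained linearization theorems for the homology of universal abelian covers.
These overlap with Theorem~\ref{thm:A}(2) when $\pi$ is abelian. The use of
cyclotomic weights to kill higher operations with torsion coefficients is due
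to Cirici and Horel \cite{CH}, and to Drummond-Cole and Horel \cite{DH}. We
have applied their idea to the filtration of $\Z\pi$.

\section{The double of a line arrangement}

In this section we prove Theorem~\ref{thm:B}. The group $G$ will appear as
the coset space of a fiber product, as in Mihailova's construction
\cite{Mi}. The use of retractions onto localizations follows the treatment of
decomposable arrangements in \cite{PS06}.

\subsection{The construction}
Let $\LL=\{L_1,\dots,L_n\}$, with $L_i=\ker\alpha_i\subset V=\C^3$. We speak
of subspaces of $V$ as points and lines of $\mathbb{P}(V)$. Let $\PP$ be the
set of intersection points of $\LL$. Choose two general points $O$ and $O'$,
and put
\[
\B=\LL\cup\{OP\mid P\in\PP\},\qquad \B'=\LL\cup\{O'P\mid P\in\PP\}.
\]
These arrangements are supersolvable, with modular points $O$ and $O'$. Apart
from $O$, $O'$ and the points of $\PP$, the union $\B\cup\B'$ has only double
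points. Its lattice is thus determined by $L(\LL)$.

Next, choose $v\in V$ outside every proper subspace of the form $F+F'$, with
$F\in L(\B)$ and $F'\in L(\B')$. With coordinates $(z,z')$ on $V\times V$, set
\begin{gather*}
Y=X(\B)\times X(\B'),\qquad X=Y\cap\{z'-z\in\C v\},\qquad D=Y\cap\{z'=z\},\\
Z=Y\cap\{z'-z=v\},\qquad W_i=Y\cap\{\alpha_i(z'-z)=\alpha_i(v)\}.
\end{gather*}
Then $X$ is the complement of an arrangement $\A$ in $\C^4$, which we call
the \emph{double} of $\LL$. All the choices can be made over any field of
definition of $\LL$.

\begin{lemma}\label{lem:double}
The double $\A$ is hypersolvable, with $\wA=\B\times\B'$ and $p=2$. Its
lattice is determined by $L(\LL)$.
\end{lemma}

\begin{proof}
Write $z'=z+sv$. The equations of $\A$ are $\beta(z)$ for $\beta$ in $\B$, and
$\beta'(z+sv)$ for $\beta'$ in $\B'$. The two families span $3$-dimensional
spaces, which meet in the forms $\xi(z)$ with $\xi(v)=0$. No member of either
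family lies in this intersection. So the hyperplanes are distinct, no
collinear triple is mixed, and Lemma~\ref{lem:def}(2) applies.

A flat $F\times F'$ cuts $\C^4$ in dimension $\dim(F\cap F')+1$ if $F+F'=V$,
and in dimension $\dim(F\cap F')$ otherwise. These data can be read off from
$L(\B\cup\B')$. Finally, the four hyperplanes coming from two lines of $\LL$
are independent in $\wA$, but dependent in $\A$. Hence $J^3\ne0$.
\end{proof}

Let $C(\cdot,\cdot)$ denote the singular chain complex of the preimage of a
pair in $\widetilde Y$. It is a complex of free $\Lambda$-modules. Put
$\Omega=\bigoplus_iC(Y,W_i)$. Let $\Upsilon$ and $\Xi$ be the mapping fibers
(mapping cones, shifted down by one) of the natural maps $C(X,Z)\to\Omega$
and $C(Y,Z)\to\Omega$. There is a short exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\Upsilon\longrightarrow\Xi\longrightarrow C(Y,X)
\longrightarrow0.
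\end{equation}
We will see that $\Upsilon$ is governed by $\Z G$, while $\Xi$ makes only
local contributions.

The pairs $(Y,W_i)$ are easy to describe. The functions $\alpha_i(z)$ and
$\alpha_i(z')$ split $Y$ as the product of an aspherical space and
$(\C^*)^2$. In the second factor, $W_i$ is a line with two punctures, which up
to homotopy is the $1$-skeleton of the torus. Hence the only homology of
$C(Y,W_i)$ is $R_i\cong\Z[\Z^2]$, in degree $2$. Also,
\begin{equation}\label{eq:W}
H^*(Y,W_i)=e_ie_i'\oA,
\end{equation}
where $e_i$ and $e_i'$ are the generators belonging to the two copies of
$L_i$.

\subsection{Localizations}\label{sub:loc}
Let $F$ be a point of $\PP$, a line of $\LL$, or $V$. Replace $\B$ and $\B'$
by their members containing $F$, keeping the same $v$ and all the forms
$\alpha_i$. We mark the resulting objects with a subscript $F$. The inclusion
$Y\subset Y_F$ induces maps $r_F$ from our groups, complexes and modules to
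their local versions.

If $F\not\subset L_i$, then $W_{i,F}\subset Y_F$ is a homotopy equivalence. If
$F$ is a line or $V$, then $X_F\subset Y_F$ is a homotopy equivalence, and so
is $Z_F\subset W_{i,F}$ when $F=L_i$. Thus, for $F$ a line or $V$, all three
complexes in the local version of \eqref{eq:ses} are acyclic.

The maps $r_F$ have sections. Take a ball about the origin in $V\times V$, so
large that intersecting with it preserves the homotopy types of all the local
spaces. The spaces with subscript $F$ are invariant under translation by
$(f,f)$, for $f\in F$. If $f\in F$ is general and large, the translated ball
misses each hyperplane that does not contain $F\times F$. Including this ball
gives maps $\sigma_F$ from local to global homology. They are compatible with
\eqref{eq:ses}, and $r_F\sigma_F=\mathrm{id}$.

For distinct $P,Q\in\PP$, the composite $r_Q\sigma_P$ factors through the
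local objects at $F$. Here $F$ is the line $PQ$ if this line is in $\LL$, and
$F=V$ otherwise. So $r_Q\sigma_P=0$ on the homology of each complex in
\eqref{eq:ses}, with coefficients in $\Lambda_q$. Each of these homology
groups is therefore the direct sum of its local versions at the points of
$\PP$, and of its \emph{non-local part} $\bigcap_P\ker r_P$.

\subsection{The complex $\Xi$}
Fix a field of coefficients, and let $\E^*$ be the cohomology of $\Xi$ with
these trivial coefficients. It is a module over $H^*(\pi)=\oA$. For
$P\in\PP$, let $N_P\subset\oA^1$ be the span of the $e_H$ with
$H\notin\A_P$.

\begin{lemma}\label{lem:coh}
\begin{enumerate}
\item $\E^j=0$ and $\E_P^j=0$ for $j\le2$. The maps $r_P$ induce an
isomorphism $\bigoplus_P\E^3_P\cong\E^3$, and the dimensions of these spaces
do not depend on the field.
\item The multiplication map $\bigoplus_PN_P\otimes\E^3_P\to\E^4$ is
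injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\bigoplus B[F]$ and $B'=\bigoplus B'[F']$ be the Brieskorn
decompositions of the Orlik--Solomon algebras of $\B$ and $\B'$; see
\cite{OT}. Then $\oA$ is the sum of the pieces $[F,F']=B[F]\otimes B'[F']$.

The flat $F\times F'$ meets $\{z'-z=v\}$ exactly when $F+F'=V$, and then it
meets it transversally. So $H^*(Y)\to H^*(Z)$ is onto, and $H^*(Y,Z)$ is the
sum of the pieces with $F+F'\ne V$. By \eqref{eq:W}, $H^*(Y,W_i)$ is the sum
of the pieces with $F+F'\subset L_i$. Let
$\mu\colon\bigoplus_iH^*(Y,W_i)\to H^*(Y,Z)$ be the sum of the inclusions.
There are exact sequences, compatible with multiplication by $\oA$,
\[
0\to(\coker\mu)^j\to\E^j\to(\ker\mu)^{j+1}\to0.
\]
Let $m=m(F,F')$ be the number of lines of $\LL$ containing $F+F'$. Then
\[
\coker\mu=\bigoplus_{F+F'\ne V,\ m=0}[F,F'],\qquad
\ker\mu\cong\bigoplus_{m\ge2}[F,F']^{\oplus(m-1)}.
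\]

(1) If $m\ge2$, both flats have codimension at least $2$. So $\ker\mu$
vanishes below degree $4$, and in degree $4$ it consists of copies of the
pieces $[P,P]$, $P\in\PP$. The common lines of $\B$ and $\B'$ are those of
$\LL$, so $\coker\mu$ vanishes below degree $3$. In degree $3$, it comes from
a point of one arrangement lying on an added line of the other. By the choice
of $O$ and $O'$, these pieces are $[P,O'P]$ and $[OP,P]$, $P\in\PP$. The same
computation for $\E_P$ gives exactly the pieces belonging to $P$.

(2) It is enough to prove injectivity on $(\ker\mu)^4$ and on
$(\coker\mu)^3$ separately. We use two facts about $B$, and likewise about
$B'$.

First, multiplication embeds
$B[P]\otimes\langle e_H\mid H\in\B,\ P\notin H\rangle$ in the top piece
$B[0]$. Indeed, order $\B$ so that the lines $H_1,\dots,H_a$ through $P$ come
first. Then the monomials $e_{H_1}e_{H_j}e_{H_l}$, with $1<j\le a<l$, belong to
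the no-broken-circuit basis. Second, if $Q$ is an intersection point on a line
$H_0$, then the products $e_{H_0}e_H$, with $Q\in H\neq H_0$, form a basis of
$B[Q]$.

It follows that $N_P\otimes[P,P]$ embeds in $[0,P]\oplus[P,0]$. Likewise,
$N_P\otimes[P,O'P]$ embeds in the sum of $[0,O'P]$ and the pieces $[P,Q]$,
where $Q\ne P$ runs through the intersection points of $\B'$ on $O'P$. The
latter pieces all have $F+F'=O'P$, so they belong to $\coker\mu$. The case of
$[OP,P]$ is symmetric. No target piece occurs twice, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:local}
For all $q\ge1$, we have $H_2(\Xi;\Lambda_q)=0$, and the non-local part of
$T_q=H_3(\Xi;\Lambda_q)$ is zero.
\end{lemma}

\begin{proof}
The groups $H_j(\Xi;\Z)$ are finitely generated. By Lemma~\ref{lem:coh}(1),
they vanish for $j\le2$, and $T_1=\bigoplus_P\sigma_PT_{1,P}$ is free abelian.
So Lemma~\ref{lem:low} applies, with $d=3$. Let $q\ge2$, and write $T=T_q$.

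Consider $\delta\colon H_4(\Xi;\Z)\to U_1\otimes T_1$, followed by the
projection onto
\[
\bigoplus_P\langle x_H\mid H\notin\A_P\rangle\otimes\sigma_PT_{1,P}.
\]
Modulo any prime, this composite is the transpose of the map in
Lemma~\ref{lem:coh}(2), up to sign. It is therefore onto. By
\eqref{eq:delta}, $\gr^1T=\sum_P\sigma_P\gr^1T_P$, and so the maps $r_Q$ are
jointly injective on $\gr^1T$. For $H\notin\A_P$, every $r_Q$ kills
$x_H\cdot\sigma_PT_{1,P}$. Hence
\begin{equation}\label{eq:kill}
x_H\cdot\sigma_PT_{1,P}=0\ \text{ in }\gr^1T,\qquad\text{for }H\notin\A_P.
\end{equation}

Let $\mathfrak n_P\subset U$ be the left ideal generated by these $x_H$. It is
two-sided. Indeed, if $H\notin\A_P$ and $H'\in\A_P$, then $H'$ is the only
member of $\A_P$ containing $H\cap H'$. By \eqref{eq:hol}, $[x_H,x_{H'}]$ is
then a combination of brackets $[x_H,x_{H''}]$ with $H''\notin\A_P$.

Thus $U=\sigma_PU_P+\mathfrak n_P$. Since $T_1$ generates $\gr T$,
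equation \eqref{eq:kill} gives $\gr T=\sum_P\sigma_P\gr T_P$. The filtration
on $T$ is finite, so $T=\sum_P\sigma_PT_P$.
\end{proof}

\subsection{The complex $\Upsilon$}
Both factors of $\pi=\pi_1(X(\B))\times\pi_1(X(\B'))$ map onto $G$. We make
$\Z G$ a $\pi$-module by $(g,g')\cdot u=gug'^{-1}$. Choose meridians
$g_1,\dots,g_n$ of the $L_i$ which generate $G$. Linking numbers give
retractions $G\to\langle g_i\rangle$. Let $I_G$ and $I_i$ be the augmentation
ideals of $G$ and $\langle g_i\rangle$, and put
\[
\m=\ker\Big(I_G\longrightarrow\bigoplus_iI_i\Big).
\]
Let $c\in\pi$ be the central element given by an orbit of the scalar action
of $\C^*$.

\begin{lemma}\label{lem:ups}
We have $H_j(\Upsilon)=0$ for $j<2$. The module $\Phi_0=H_2(\Upsilon)$
satisfies $\Phi_0/(c-1)\Phi_0\cong\m$.
\end{lemma}

\begin{proof}
The parts of $Z$ near $(0,v)$ and near $(-v,0)$ carry the two factors of
$\pi$. So $\pi_1(Z)\to\pi$ is onto, and $C(X,Z)$ has no homology below degree
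$2$. Put $\Phi=H_2(C(X,Z))$.

By \S\ref{sub:loc}, the map $\Phi\to R_i$ is identified with
$r_{L_i}\colon\Phi\to\Phi_{L_i}$. It has the section $\sigma_{L_i}$, and
$r_{L_j}\sigma_{L_i}=0$ for $j\ne i$, since this composite factors through
$\Phi_V=0$. Hence $\Phi\to\bigoplus R_i$ is onto. This proves the first claim,
and gives an exact sequence
\begin{equation}\label{eq:phi}
0\to\Phi_0\to\Phi\to\bigoplus_iR_i\to0.
\end{equation}

Next, $D$ is the complement of $\B\cup\B'$. The two projections from
$\pi_1(D)$ to the factors of $\pi$ are onto. Their kernels are normally
generated by the meridians of $\B'\setminus\LL$ and of $\B\setminus\LL$,
respectively. The quotient of $\pi_1(D)$ by the product of these kernels is
$G$. So the image of $\pi_1(D)$ in $\pi$ is the fiber product of the two
factors over $G$. The preimage $\widetilde D$ of $D$ in $\widetilde Y$
therefore has $H_0(\widetilde D)\cong\Z G$.

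Let $\iota\colon Z\times\C^*\to X\times\C^*$ be the inclusion, and let
$a\colon X\times\C^*\to X$ be the scalar action. Then $a\iota$ is a
homeomorphism onto $X\setminus D$. The relative homology groups of these maps,
with coefficients $\Lambda$ pulled back from $X$, form an exact sequence
\[
H_3(a)\to H_2(\iota)\to H_2(a\iota)\to H_2(a)\to H_1(\iota).
\]
The shear $(x,\lambda)\mapsto(\lambda x,\lambda)$ turns $a$ into a projection.
So $H_j(a)=H_{j-2}(\widetilde X)$, which gives $H_2(a)=\Z$ and $H_3(a)=0$. By
the Thom isomorphism, $H_2(a\iota)=H_0(\widetilde D)=\Z G$. By the Wang
sequence, $H_1(\iota)=0$ and $H_2(\iota)=\Phi/(c-1)\Phi$. An equivariant
surjection $\Z G\to\Z$ is the augmentation, up to sign. Thus
\[
\Phi/(c-1)\Phi\cong I_G.
\]
This isomorphism is natural for the maps $r_{L_i}$, and it identifies
$R_i/(c-1)R_i$ with $I_i$. The element $c$ acts on $R_i=\Z[\Z^2]$ by a
non-trivial monomial, so $c-1$ is injective on $R_i$. Hence \eqref{eq:phi}
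remains exact modulo $c-1$.
\end{proof}

\begin{lemma}\label{lem:m}
For all $k\ge0$, we have $\gr^{k+2}\Z G\cong\gr^k\m\oplus\Z^n$, where $\m$ is
filtered as a $\pi$-module.
\end{lemma}

\begin{proof}
We have $I_G=\m\oplus\bigoplus I_i$, and
$I^k\m=\sum_{a+b=k}I_G^a\,\m\,I_G^b$. The ideal $I_G^j$ is spanned by products
of at least $j$ factors $g_i^{\pm1}-1$. Such a product either involves only
one index, or contains two adjacent factors with different indices. The
product of two such factors lies in $\m$. Taking $j=1$ shows that
$\m\subset I_G^2$. Taking $j=k+2$ then gives
$I_G^{k+2}=I^k\m\oplus\bigoplus_iI_i^{k+2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Part (1) is Lemma~\ref{lem:double}. For (2), put $M=\pi_2(X)$. By
Lemmas~\ref{lem:local} and \ref{lem:ups}, the homology sequence of
\eqref{eq:ses} with coefficients in $\Lambda_q$ contains
\begin{equation}\label{eq:main}
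T_q\longrightarrow M/I^qM\longrightarrow\Phi_0/I^q\Phi_0\longrightarrow0.
\end{equation}
Since $X$ is the product of $\C^*$ and its projectivization, $c$ acts
trivially on $M$. It therefore acts trivially on $\Phi_0/I^q\Phi_0$, and this
module is $\m/I^q\m$, by Lemma~\ref{lem:ups}. These statements also hold at
each point $P\in\PP$, with the same proofs.

The sequence \eqref{eq:main} respects the splitting into local and non-local
parts, and the non-local part of $T_q$ is zero. So the non-local parts of
$M/I^qM$ and $\m/I^q\m$ are isomorphic, compatibly as $q$ varies. Hence
$\gr^kM$ and $\gr^k\m$ have isomorphic non-local parts.

The local parts of both groups are torsion-free. For $\gr^kM_P$, this is
\cite[Theorem 23]{DP}, since $\A_P$ is hypersolvable of rank $3$, with $p=2$.
For $\gr^k\m_P$, it follows from Lemma~\ref{lem:m}, since $G_P$ is the product
of a free group and $\Z$. We conclude that
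\[
\Tors\gr^kM\cong\Tors\gr^k\m\cong\Tors\gr^{k+2}\Z G. \qquad\qed
\]

\section{Lattice-isomorphic arrangements with different $\pi_2$}

\subsection{From groups to group rings}
Let $\gamma_jG$ denote the lower central series of a group $G$. The following
lemma is proved by the classical method of Jennings and Hall.

\begin{lemma}\label{lem:grp}
Let $G$ be finitely generated, and suppose $\gamma_jG/\gamma_{j+1}G$ is
torsion-free for $j<k$. Then $\gr^j\Z G$ is torsion-free for $j<k$, and
$\Tors\gr^k\Z G\cong\Tors(\gamma_kG/\gamma_{k+1}G)$.
\end{lemma}

\begin{proof}
Write $G/\gamma_{k+1}G=F/R$, with $F$ a finitely generated free nilpotent
group of class $k$. Choose elements $f_i\in F$ representing a homogeneous
basis of the graded Lie ring of $F$, and integers $d_i\ge0$, with the
following property. The powers $f_i^{d_i}$ with $d_i>0$ lie in $R$, and they
represent a basis of the graded subgroup determined by $R$. By hypothesis,
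this can be done with $d_i\le1$ whenever $f_i$ has weight less than $k$. List
the $f_i$ with $d_i=1$ last.

By the theorems of Magnus and Poincar\'e--Birkhoff--Witt, the ordered
monomials in the $f_i-1$ of total weight at most $k$ form a basis of
$\Z F/I^{k+1}$. Those of weight at least $j$ span the image of $I^j$. The
kernel of $\Z F/I^{k+1}\to\Z G/I^{k+1}$ is spanned by the elements $u(r-1)$.
Here $u$ is an ordered product of powers of the $f_i$ with $d_i\ne1$, and $r$
is an ordered product of powers of the $f_i^{d_i}$.

Expand these elements by the binomial theorem. A factor of weight $k$ can only
occur alone. So the kernel is spanned by the basis monomials that contain a
factor with $d_i=1$, together with the elements $d_i(f_i-1)$ for $d_i>1$. The
lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
We use the following result of \cite[\S2]{AGV}. There are lattice-isomorphic
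arrangements $\LL^\pm$ of $13$ lines in $\mathbb{CP}^2$, defined over $\Q$,
with two quintuple points, eleven triple points and twenty-five double
points. The groups $G^\pm$ of their projective complements have torsion-free
quotients $\gamma_j/\gamma_{j+1}$ for $j\le3$, while
\[
\gamma_4G^+/\gamma_5G^+\cong\Z^{211}\oplus\Z/2,\qquad
\gamma_4G^-/\gamma_5G^-\cong\Z^{211}.
\]
Put $t_j^\pm=\log_2|\Tors\gr^j\Z G^\pm|$. By Lemma~\ref{lem:grp}, we have
$t_j^\pm=0$ for $j\le3$, $t_4^+=1$, and $t_4^-=0$.

Add $s$ general rational lines to $\LL^\pm$. By \cite{OkS}, the complements of
the resulting central arrangements have fundamental groups
$G^\pm\times\Z^{s+1}$. Their graded group rings are polynomial rings in $s+1$
variables over $\gr\Z G^\pm$. Let $\A^\pm$ be the doubles of these central
arrangements. They are lattice-isomorphic and defined over $\Q$. By
Theorem~\ref{thm:B},
\[
\log_2\frac{|\Tors\gr^k\pi_2(X(\A^+))|}{|\Tors\gr^k\pi_2(X(\A^-))|}
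=\sum_{j=4}^{k+2}(t_j^+-t_j^-)\binom{s+k+2-j}{k+2-j}.
\]
The right side is a polynomial in $s$, with leading term $s^{k-2}/(k-2)!$. It
is non-zero for large $s$. For $k=2$, take $s=0$. The doubles then have
$2(13+38)=102$ hyperplanes, and the torsion subgroups are $\Z/2$ and $0$.
\qed

\medskip
In \cite[\S6]{PS}, the module $\pi_2$ separates two complements with the same
fundamental group but different lattices. We can now make the lattices equal
too. For a complementary result on embedded topology, see \cite{Gu}.

\begin{corollary}
There are two hypersolvable arrangements with isomorphic lattices and
isomorphic fundamental groups, whose complements have different homotopy
$2$-types.
\end{corollary}

\begin{proof}
Take $\A^\pm$ as above, with $k=2$, and form $\A^+\times\wA^-$ and
$\A^-\times\wA^+$. These products are hypersolvable and lattice-isomorphic.
Exchanging the factors gives an isomorphism of their fundamental groups. Their
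second homotopy groups are $\pi_2(X(\A^\pm))$, with the second factor of
$\pi_1$ acting trivially. So $\gr^2\pi_2$ distinguishes them.
\end{proof}

\section{Torsion in the first layer}

\subsection{An algebraic reduction}\label{sub:red}
By Theorem~\ref{thm:A}, $\gr^1\pi_p$ is the cokernel of the transpose of the
multiplication map $\oA^1\otimes J^{p+1}\to J^{p+2}$. A matrix and its
transpose have cokernels with the same torsion, and $J^{p+2}$ is a direct
summand of $\oA^{p+2}$. Hence, as in \cite[Theorem 4.1]{MMP},
\begin{equation}\label{eq:tors}
\Tors\gr^1\pi_p\cong\Tors\big(\oA/(J^{p+1})\big)^{p+2}.
\end{equation}

Let $\partial$ be the derivation with $\partial e_H=1$. Let $S$ be a quotient
of the exterior algebra on the $e_H$ by an ideal generated by
$\partial$-cycles, and let $S_0$ be the subalgebra generated by the
differences $e_H-e_{H'}$. Then $S=S_0\oplus e_HS_0$ and $S_0\cong S/(e_H)$,
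for each $H$. We refer to this as deconing.

\subsection{Proof of Theorem~\ref{thm:D}(1)}
Given a finite abelian group, choose a finite $2$-dimensional flag complex
$\Delta$ for which $\Tors H_1(\Delta)$ is that group. We encode $\Delta$ in two
line arrangements, which are reciprocal figures in the style of Maxwell.

Place the vertices at general points $P_i\in\C^2$. Let $\LL^+$ consist of the
lines $P_iP_j$, one for each edge $ij$ of $\Delta$. Let $\LL^-$ consist of the
lines $\det(x,P_i-P_j)=b_i-b_j$, where the $b_i$ are general constants. Thus
each edge $a$ gives a pair of parallel lines $a^+$ and $a^-$, and different
edges give different directions. Three lines of $\LL^+$ are concurrent exactly
when the edges share a vertex. Three lines of $\LL^-$ are concurrent exactly
when the edges bound a triangle.

Enlarge $\LL^\pm$ to a supersolvable arrangement $\B^\pm$, by joining a
general point to all its intersection points. The added lines have new and
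distinct directions. After a general translation of $\B^-$, the projective
arrangement $\B=\B^+\sqcup\B^-$ has no mixed collinear triple.

Let $h=0$ be the line at infinity, which does not belong to $\B$. In
$\C^3\times\C$, with last coordinate $w$, let $\A$ consist of $\B$ and the two
hyperplanes $w=0$ and $w+h=0$. Call their generators $e$ and $e'$. By
Lemma~\ref{lem:def}(2), $\A$ is hypersolvable. Its circuits of size $4$ are
those of $\B$, and the sets $\{a^+,a^-,w,w+h\}$. So $p=2$.

Let $B$ be the Orlik--Solomon algebra of $\B$, and let $\mathfrak b\subset B$
be the ideal generated by the products $e_{a^+}e_{a^-}$. Deconing at $e$ gives
\[
\big(\oA/(J^3)\big)_0\cong B\oplus e'\,(B/\mathfrak b).
\]
This group is free in degree $3$, since each $e_{a^+}e_{a^-}$ spans the
Brieskorn piece of a double point. In degree $4$, it is $(B/\mathfrak b)^3$.
The derivation $\partial$ maps $B^3$ isomorphically onto $B_0^2$, and it maps
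$e_{a^+}e_{a^-}B^1=e_{a^+}e_{a^-}B_0^1$ onto $(e_{a^+}-e_{a^-})B_0^1$. Using
\eqref{eq:tors} and deconing once more, we get
\[
\Tors\gr^1\pi_2\cong\Tors\big(B/(e_{a^+}-e_{a^-})_a\big)^2.
\]

The group on the right is the torsion of the second exterior power of the
free abelian group on the set of directions, modulo the quadratic
Orlik--Solomon relations of $\B^+$ and $\B^-$. The added lines contribute only
a free summand. Indeed, suppose the added line $y$ passes through the common
point of $H_1,\dots,H_m$. The new relations at that point merely eliminate the
generators $e_ye_{H_j}$, $j\ge2$, which occur in no other relation. The
relations at the two modular points involve only added lines, and they define
free groups.

We are left with $A^2(\LL^+)$, modulo the elements
$e_{ij}e_{jk}+e_{jk}e_{ki}+e_{ki}e_{ij}$, one for each triangle $ijk$. These
lie in the sum of the Brieskorn pieces at the vertices $P_i$. Let $C$ be the
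free abelian group on the ordered pairs $(i,j)$ of adjacent vertices. By means
of $\partial$, identify the piece at $P_i$ with the combinations of the pairs
$(i,j)$ whose coefficients add up to zero. The sum of these pieces becomes a
direct summand of $C$.

The chain group $C_1(\Delta)$ is also a direct summand of $C$, by
$[ij]\mapsto(i,j)-(j,i)$. Under these identifications, the relation attached
to a triangle is its boundary. The torsion we want is therefore that of
$C_1(\Delta)/\partial C_2(\Delta)$, which is $\Tors H_1(\Delta)$. \qed

\subsection{Proof of Theorem~\ref{thm:D}(2)}
Let $\zeta=e^{2\pi i/11}$. For $a\in\Z/11$, put
$u_a=(1+\zeta^{4a},\zeta^a,\zeta^{2a},\zeta^{3a})\in\C^4$. Let $\A$ be the
restriction of the coordinate arrangement to the $7$-dimensional space
\[
\Big\{z\in\C^{11}\ \Big|\ \sum_az_au_a=0\Big\}.
\]
The linear relations among the coordinates have coefficient vectors
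$(f(\zeta^a))_a$, where $f$ is a polynomial of degree at most $4$ whose
coefficients in degrees $0$ and $4$ are equal. A non-zero $f$ has at most four
roots. It can vanish at four of the $\zeta^a$ exactly when their product is
$1$. So the smallest circuits have size $7$, and they are the complements of
the $4$-subsets of $\Z/11$ with sum zero. Thus $\A$ is $2$-generic, $\oA$ is
the exterior algebra $E$, and $p=5$.

By deconing, $(E/(J^6))^7$ has the direct summand $E_0^7/E_0^1J^6$. The
derivation $\partial$ identifies this summand with the quotient of $E^8$ by
$\partial E^9$ and by the monomials that contain a circuit of size $7$. Pass
to complementary subsets, which turns $\partial$ into the simplicial
coboundary. The summand becomes $H^2(\Sigma;\Z)$, where $\Sigma$ is the
following $2$-complex. Its $1$-skeleton is the complete graph on $\Z/11$. Its
triangles are the triples contained in no zero-sum $4$-subset, that is, the
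triples $\{a,b,c\}$ with $2a+b+c=0$. (It resembles the sum complexes of
\cite{LMR}.) By \eqref{eq:tors}, it suffices to find $2$-torsion in
$C_1(\Sigma)/\partial C_2(\Sigma)$.

The group of squares $\{1,3,4,5,9\}$ acts on $\Sigma$ by multiplication. Its
order is odd, so it is enough to find $2$-torsion in the coinvariants. These
are generated by the classes $g_c$ of the edges $[c,c+1]$. If $y-x$ is a
square, then $[x,y]=g_{x/(y-x)}$; otherwise, use $[x,y]=-[y,x]$. The orbits of
triangles are represented by $\{c,c+1,5-c\}$, with $c\ne2,8$. The
corresponding relations $g_c=[c,5-c]+[5-c,c+1]$ read
\begin{align*}
g_0&=g_0-g_3, & g_1&=g_4+g_9, & g_3&=-g_2-g_9,\\
g_4&=-g_4+g_3, & g_5&=-g_0-g_{10}, & g_6&=g_7-g_6,\\
g_7&=-g_1-g_8, & g_9&=g_1+g_6, & g_{10}&=-g_7+g_{10}.
\end{align*}
They give $g_3=g_7=0$, $g_6=-g_4$ and $2g_4=0$, and they eliminate $g_1$,
$g_2$, $g_5$ and $g_8$. The coinvariants are thus $\Z^3\oplus\Z/2$, generated
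by $g_0$, $g_9$, $g_{10}$ and $g_4$. \qed

\begin{remark}\label{rem:Ma}
By \cite[Theorem 4.1]{MMP}, the decomposable Orlik--Solomon algebras of these
arrangements have torsion. Equivalently, the minimal number of generators of
the Orlik--Solomon ideal depends on the characteristic of the coefficient
field. This contradicts the main statement of \cite{Ma}.

The argument in that preprint rests on its Proposition 3.2. According to it,
in any given degree, the reduced Gr\"obner basis for a suitable ordering gives
a basis of the indecomposable relations. This cannot hold in general. For an
arrangement of rank $3$ with quadratic Orlik--Solomon algebra, it would yield
a quadratic Gr\"obner basis, and hence supersolvability, by \cite{BZ}. But
Kohno's arrangement $X_2$ is quadratic and not supersolvable; see \cite{SS}.
\end{remark}

\end{document}
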